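# Spin Wave Dispersion and Line Shapes of the Dilute Ising-like Antiferromagnetic Chain at Arbitrary Concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transverse response $S^{xx}(Q,\omega)$ of the randomly diluted Ising-like chain is calculated analytically, with all segment lengths included. At low temperature and in a staggered field, the centers of mass of the $J$ and $2J$ modes are obtained through second order in the anisotropy $\epsilon$, with a controlled remainder. At magnetic concentration $u$ and zero field, the Ishimura–Shiba relation is replaced by $\Omega(Q)=2J[1-5u^2\epsilon^2\cos^2Q+(2+3u-3u^2)\epsilon^2]^{1/2}$. This frequency differs from the center of mass even in the pure chain. For $\epsilon\to0$ in zero field, the full line shapes of both modes are found exactly at every temperature as sums of finite determinants. For the pure chain the $2J$ response is given by Fredholm determinants.

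---

In Ising-like spin-1/2 antiferromagnetic chains such as CsCoBr$_3$ and CsCoCl$_3$, a spin flip creates two mobile domain walls and hence a continuum near $2J$. Non-magnetic impurities cut the chain into segments. A flip at the end of a segment creates a single wall, with energy near $J$. Both modes have been observed with neutrons [1–3].

The standard model of a segment of $N$ spins is [1]

$$
H=2J\sum_{j=1}^{N-1}\left[S^z_jS^z_{j+1}+\epsilon\,(S^x_jS^x_{j+1}+S^y_jS^y_{j+1})\right]+h\sum_{j=1}^N(-1)^jS^z_j ,\tag{1}
$$

where $h$ is a staggered field. Each site is magnetic with probability $u$, independently of the others. I write $t=\epsilon J$ and set the lattice spacing to one.

For the pure chain, Ishimura and Shiba (IS) [4] obtained the characteristic frequency

$$
\omega_{\rm IS}(Q)=2J\,(1-5\epsilon^2\cos^2Q+2\epsilon^2)^{1/2}.\tag{2}
$$

Nagler *et al.* [2] and Yang *et al.* [3] treated the dilute chain by diagonalizing short segments and rescaling each band to allow for the longer ones. Yang *et al.* concluded that the center of mass of the $2J$ mode in CsCo$_{0.83}$Mg$_{0.17}$Br$_3$ follows Eq. (2), which does not contain $u$. The recent study of Mg-doped BaCo$_2$V$_2$O$_8$ by Faure *et al.* [5] treats Hamiltonian (1) numerically, with spectra computed at zero temperature.

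More is known for the pure chain. Its two-spinon response at $T=0$ is exact [6]. At $T>0$ there are general integral and form factor representations [7], but the line shapes of James, Goetze and Essler [8] rest on an uncontrolled resummation of diagrams. For $\epsilon\to0$ the dynamics is that of the folded XXZ model [9,10]. In that model Gopalakrishnan and Vasseur [11] found the long-time tail of the local transverse autocorrelation, which comes from flips that conserve the number of walls. I know of no analytical dispersion law for the dilute chain, and of no explicit exact $2J$ line shape at $T>0$ even for $u=1$.

In this paper both are derived. The response per lattice site is

$$
S^{xx}(Q,\omega)=\frac14\sum_NP_N\sum_{E,E'}\rho_E\,|\langle E'|O|E\rangle|^2\,\delta(\omega-E'+E),\tag{3}
$$

where $P_N=(1-u)^2u^N$, $O=\sum_je^{iQj}\sigma^x_j$, and $\rho_E$ is the Gibbs weight at inverse temperature $\beta$. The $kJ$ mode is the part with $|\omega-kJ|<J/2$. Its intensity, center of mass and variance are denoted by $I_k$, $\omega_k$ and $\sigma_k^2$. For the $2J$ mode I also define $\Omega^2=\int\omega S^{xx}d\omega\big/\int\omega^{-1}S^{xx}d\omega$.

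The first result concerns low temperature. Fix $0<u<1$, $\beta t>0$ and $h/t$, and let $\epsilon\to0$. The fit of Ref. [3] has $\beta t\approx1.0$ and $h/t\approx0.28$. Put

$$
m_N=\tanh\frac{\beta hN}{2},\qquad A_N=N-2-2\epsilon(N-1)\cos Q,\qquad \bar m=\frac{\sum_{N\ge3}P_NA_Nm_N}{\sum_{N\ge3}P_NA_N}.
$$

Then, uniformly in $Q$,

$$
\begin{aligned}
I_2&=\tfrac14u^3\,[1-2\epsilon(2-u)\cos Q]+O(\epsilon^2),\\
\omega_2&=2J+h\bar m+\epsilon^2J\,[\,2+3u(1-u)-4u^2\cos^2Q\,]+O(\epsilon^3J),\\
\sigma_2^2&=4u^2\epsilon^2J^2\cos^2Q+h^2(1-\bar m^2)+O(\epsilon^3J^2).
\end{aligned}\tag{4}
$$

Moreover $\Omega^2=\omega_2^2-\sigma_2^2+O(\epsilon^3J^2)$, so at $h=0$

$$
\Omega(Q)=2J\left[1-5u^2\epsilon^2\cos^2Q+(2+3u-3u^2)\epsilon^2\right]^{1/2}+O(\epsilon^3J).\tag{5}
$$

For the $J$ mode, with $R=(t^2+h^2)^{1/2}$,

$$
\begin{aligned}
4I_1={}&2P_2\Big(1-\frac tR\tanh(\beta R)\cos Q\Big)+2(1-u)u^3(1-2\epsilon\cos Q)+O(\epsilon^2),\\
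4I_1(\omega_1-J)={}&2P_2\,(R\tanh\beta R-t\cos Q)+2h(1-2\epsilon\cos Q)\sum_{N\ge3}P_Nm_N\\
&+\epsilon t\Big[P_3(6+2\cos2Q)+(1-u)u^4(1-8\cos2Q)+2P_4\frac{t\,m_4}{h}\cos3Q\Big]+O(\epsilon^3J).
\end{aligned}\tag{6}
$$

At $h=0$ the ratio $m_4/h$ means $2\beta$.

The second result concerns arbitrary temperature. Fix $0<u<1$ and $\beta J\ge0$, set $h=0$, and let $\epsilon\to0$. In the variable $x=(\omega-kJ)/t$, the $kJ$ mode of $4S^{xx}d\omega$ converges weakly to a measure $\mu_k$. Let $C_k(Q,s)=\int e^{-isx}d\mu_k(x)$, and define

$$
p=1-q=\frac1{1+e^{\beta J}},\quad \alpha=uq,\quad\gamma=up,\quad z=\gamma(1+\alpha),\quad\kappa=\alpha^2+z,\quad r=\frac1{1+\alpha}.
$$

Note that $1-\kappa=(1-u)(1+\alpha)>0$. Let $U_L=e^{-is\mathsf h_L}$, where $\mathsf h_L$ is the $L\times L$ matrix with ones next to the diagonal and zeros elsewhere.

For $\nu=1,2$ put $L'=L+2-\nu$, and define $B_y:\mathbb C^2\oplus\mathbb C^L\to\mathbb C^{L'}$ as follows. It sends the two basis vectors of $\mathbb C^2$ to $e_y$ and $e_{y+1}$, and on $\mathbb C^L$ it acts as

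$$
B_ye_l=\begin{cases}e^{i\theta}e_l,&l<y,\\0,&y\le l<y+\nu,\\e_{l+2-\nu},&l\ge y+\nu.\end{cases}
$$

The required determinants are

$$
D^\nu_L(y',y;\theta)=\det\left[(0_2\oplus\alpha^21_L)+(1_2\oplus zU_L^\dagger)\,B_{y'}^\dagger U_{L'}B_y\right].\tag{7}
$$

Then

$$
C_2=(1-u)^2u(1+\alpha)\sum_{L\ge1}\sum_{\nu=1}^2\ \sum_{y,y'=1}^{L+1-\nu}e^{2iQ(y-y')}\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,\hat K_\nu(\theta+Q)\,D_L^\nu(y',y;\theta),\tag{8}
$$

where

$$
\hat K_1(\phi)=2-r+\frac{2(\cos\phi-r)}{1-2r\cos\phi+r^2},\qquad \hat K_2(\phi)=r,
$$

and

$$
\begin{aligned}
C_1=2(1-u)^2u\,\Big\{&\alpha(\cos s+i\cos Q\sin s)+\sum_{L\ge1}\alpha^2\kappa^{L-1}(U_L)_{11}\\
&+\alpha\sum_{L\ge1}\det\big[(0_1\oplus\alpha^21_L)+(1_1\oplus zU_L^\dagger)U_{L+1}\big]\Big\}.
\end{aligned}\tag{9}
$$

Each determinant has modulus at most $\kappa^L$, so both series converge geometrically, uniformly in $Q$ and $s$. No rescaling of the bands is needed.

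Both results start from the same block diagonalization. Label a bond $\mathsf w$ (a wall) if its spins are parallel and $\mathsf a$ otherwise. Up to a constant,

$$
H=JW+tX+hM,
$$

where $W$ counts walls, $M=\sum_j(-1)^jS_j^z$, and $X$ is the sum of the exchanges of the two spins on each $\mathsf a$ bond. An exchange toggles the labels of the adjacent bonds. Write $X=\sum_kX_k$ and $O=\sum_kO_k$, where the index is the change in $W$. For $N\ge3$ the terms $X_{\pm1}$ come from the two end bonds, while $X_0$ performs the moves $\mathsf{waa}\leftrightarrow\mathsf{aaw}$ and leaves both end spins unchanged.

Segments with $N>\epsilon^{-1/4}$ contribute at most $\sum P_NN^2$ to the intensity. This is smaller than every power of $\epsilon$, so they can be dropped. For the others $\|tX+hM\|=O(\epsilon^{3/4}J)$. Their spectrum consists of narrow clusters around the multiples of $J$, and the $kJ$ mode contains exactly the transitions from cluster $n$ to cluster $n+k$.

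Let $\mathcal P_n$ project on $W=n$, and let $\mathcal P_n'$ project on the $n$th cluster. The latter is a contour integral of a convergent Neumann series for the resolvent. With $Z=\sum_n\mathcal P_n\mathcal P_n'$, the unitary $\mathcal U=(ZZ^\dagger)^{-1/2}Z$ maps cluster $n$ onto $W=n$. Its expansion is the usual one [12]:

$$
\begin{aligned}
&\mathcal U=1+\epsilon G+O(\epsilon^2),&& G=\sum_{k\ne0}X_k/k,\\
&\tilde H=\mathcal UH\mathcal U^\dagger=JW+tX_0+hM+\epsilon tY+O(\epsilon^2t),&& Y=\sum_{k>0}[X_k,X_{-k}]/k .
\end{aligned}\tag{10}
$$

There are at most $N$ clusters and $\|X\|,\|M\|\le N$. The constants in these remainders, and in the single-segment remainders below, are therefore polynomial in $N$ and summable against $P_N$. With a tilde denoting conjugation by $\mathcal U$, a segment contributes

$$
\operatorname{Tr}\big[\tilde\rho\;\tilde O_k^\dagger\,(\operatorname{ad}\tilde H-kJ)^n\,\tilde O_k\big]\tag{11}
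$$

to the $n$th moment of $4S^{xx}$ about $kJ$.

Consider first the low-temperature regime, with $N\ge3$. States containing walls have total Gibbs weight at most $2^Ne^{-\beta J/2}$, which is negligible because $\beta J=\beta t/\epsilon$. Let $|\sigma\rangle$, $\sigma=\pm$, be the Néel states, with $M=-\sigma N/2$. Let $|j,\dots\rangle$ denote $|\sigma\rangle$ with the listed spins reversed. Each reversal costs $\sigma h$.

The diagonal element of $Y$ in a configuration is the sum of $-1/\Delta W$ over its exchanges with $\Delta W\neq0$. In either Néel state the end bonds give $-1$ each and the other bonds $-1/2$. Two exchanges connect the two Néel states only for $N=4$, where $\langle-|Y|+\rangle=-2$. Hence, up to $O(\epsilon^2)$,

$$
\tilde\rho_{\sigma\sigma}=\frac{1+\sigma m_N}2,\qquad\tilde\rho_{+-}=\delta_{N,4}\,\frac{\epsilon t\,m_4}{2h}.\tag{12}
$$

The states reached by the neutron are $\psi_k=\mathcal P_k(O+\epsilon GO-\epsilon OG)|\sigma\rangle$, with

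$$
G|\sigma\rangle=|1,2\rangle+|N-1,N\rangle+\tfrac12\sum_{j=2}^{N-2}|j,j+1\rangle .
$$

Terms in which the flip and the exchange involve no common bond cancel between $GO$ and $OG$. The remaining terms are

$$
\begin{aligned}
\psi_2&=\sum_{j=2}^{N-1}e^{iQj}(1-\epsilon c_j)|j\rangle-\epsilon\cos Q\sum_{j=3}^{N-2}e^{iQj}|j-1,j,j+1\rangle,\\
\psi_1&=e^{iQ}\Big[(1-\epsilon e^{iQ})|1\rangle-\epsilon\big(2e^{2iQ}+\tfrac12\big)|1,2,3\rangle\Big]+\text{mirror image},
\end{aligned}\tag{13}
$$

where $c_j=\cos Q+\frac12\delta_{j,2}e^{-iQ}+\frac12\delta_{j,N-1}e^{iQ}$. The mirror image has the prefactor $e^{iQN}$, reflected sites, and $Q\to-Q$ inside the bracket. The three-spin terms of $\psi_1$ are absent for $N=3$.

The matrix elements of $Y$ are needed only between single flips. A flip at an interior site $j$ blocks the exchanges on its two bonds. It also makes the exchange on the next bond on each side resonant, or turns it into a $\Delta W=-1$ process if that bond is an end bond. Each side thus raises $Y$ above its Néel value by $1$, or by $\frac52$ in the latter case. The total excess is

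$$
2+\tfrac32(\delta_{j,3}+\delta_{j,N-2}).
$$

For an end flip the excess is $\frac32$ if $N\ge4$ and $3$ if $N=3$. Two exchanges take $|j\rangle$ to $|j+2\rangle$ only through $|j,j+1,j+2\rangle$. For interior flips that state is resonant and does not enter $Y$. The only off-diagonal element is therefore $\langle3|Y|1\rangle=1$, for $N=3$.

For the $2J$ mode we have

$$
X_0\sum_{j=2}^{N-1}e^{iQj}|j\rangle=2\cos Q\sum_{j=3}^{N-2}e^{iQj}|j-1,j,j+1\rangle .\tag{14}
$$

The coherence $\tilde\rho_{+-}$ does not contribute at this order, since interior flips on the two Néel states have different end spins. Equations (11)–(14) give

$$
\begin{aligned}
n=0:&\quad A_N+O(\epsilon^2),\\
n=1:&\quad hm_NA_N+\epsilon t\,[\,2(N-2)+3(1-\delta_{N,3})-4(N-4)_+\cos^2Q\,]+O(\epsilon^2t),\\
n=2:&\quad h^2(N-2)+4t^2(N-4)_+\cos^2Q+O(\epsilon t^2).
\end{aligned}
$$

The $\cos^2Q$ term for $n=1$ is the matrix element of $tX_0$ between the two sums in $\psi_2$. Using $\sum_NP_N(N-n)_+=u^{n+1}$ and $\sum_{N\ge n}P_N=(1-u)u^n$ gives Eq. (4). Expanding $1/\omega$ about $\omega_2$, with a third central moment of order $t^3$, gives $\Omega^2=\omega_2^2-\sigma_2^2+O(\epsilon^3J^2)$ and Eq. (5).

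For the $J$ mode, $\|\psi_1\|^2=2(1-2\epsilon\cos Q)+O(\epsilon^2)$, and the field contributes $hm_N\|\psi_1\|^2$ to the first moment. For $N\ge4$, each end adds $\frac32\epsilon t$ from $Y$ and $-\epsilon t(1+4\cos2Q)$ from $X_0|1\rangle=|1,2,3\rangle$. For $N=3$, the two ends together add $\epsilon t(6+2\cos2Q)$ from $Y$. For $N=4$, $X_0$ carries an end flip on one Néel state to the opposite end flip on the other. This adds $4t\tilde\rho_{+-}\cos3Q$.

The dimer is solved directly. On its Néel doublet, with Pauli matrices $\tau$, one has $H=t\tau^x-h\tau^z$ and $O^\dagger O=2+2\tau^x\cos Q$. Its final states have energy $J$. This gives the terms in $P_2$ and completes the derivation of Eq. (6).

Now let $\beta J$ be fixed and $h=0$. For each $N$, Eq. (10) shows that $\tilde\rho$ tends to $\rho_0\propto e^{-\beta JW}$, that $\tilde O_k\to O_k$, and that $(\tilde H-JW)/t\to X_0$. By dominated convergence in $N$,

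$$
C_k=\sum_NP_N\operatorname{Tr}\big[\rho_0\,e^{isX_0}O_k^\dagger e^{-isX_0}O_k\big].\tag{15}
$$

In $\rho_0$ the bonds are independent, and each is a wall with probability $p$. A word in $\mathsf a$ and $\mathsf w$ thus has the total weight $(1-u)^2u\,\alpha^{\#\mathsf a}\gamma^{\#\mathsf w}$.

The folded model is known to separate into free fermions and a frozen pattern [9,10]. The form needed here is as follows. Write a word with $n$ walls as

$$
\mathsf a^{g_0}\,\mathsf w\,\mathsf a^{g_1}\cdots\mathsf w\,\mathsf a^{g_n},\qquad g_i=2d_i+\pi_i,\quad\pi_i\in\{0,1\}.
$$

Replace each wall by a particle and gap $i$ by $d_i$ holes, which gives a lattice of $L=n+\sum d_i$ sites. The move $\mathsf{waa}\leftrightarrow\mathsf{aaw}$ conserves every $\pi_i$ and interchanges a particle with an adjacent hole. So $X_0$ is the free-fermion Hamiltonian with one-body matrix $\mathsf h_L$.

Summing over the $\pi_i$ gives the overall factor $(1-u)^2u(1+\alpha)$, a weight $z$ per particle, and a weight $\alpha^2$ per hole. The $\pi_i$ are independent of each other and of the particle positions, and each is zero with probability $r$.

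The new step is to follow the spin flip through this mapping, since it changes both the frozen pattern and $L$. A flip $\mathsf{aa}\to\mathsf{ww}$ in gap $i$ replaces $\pi_i$ by a triple $(\pi',0,\pi'')$. There are two types.

- For $\nu=1$, one hole at site $y$ becomes two particles, and the lattice grows by one site. The label $0$ becomes $(0,0,0)$, and the label $1$ becomes $(0,0,1)$ or $(1,0,0)$.
- For $\nu=2$, two holes at $y$ and $y+1$ become two particles. The label $0$ becomes $(1,0,1)$.

In both cases $i$ is the number of particles to the left of $y$. Counting the letters to the left of the flip, the reversed spin is at

$$
j=2y-i+\sum_{k<i}\pi_k+\pi'.\tag{16}
$$

In Eq. (15), a flip in gap $i$ is paired with a flip in gap $i'$ of the same frozen pattern, and the two must produce the same new pattern. The two types never pair, because $\nu=2$ adds two ones to the pattern and $\nu=1$ adds none.

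A flip with $\nu=1$ lengthens one maximal run of zeros, possibly empty, by two. Two such flips agree exactly when they lengthen the same run. For $i\ne i'$ this requires all labels strictly between $i$ and $i'$ to vanish, and there is then exactly one matching pair of choices. For $i=i'$ there are one or two matching pairs, according as $\pi_i=0$ or $1$.

Two flips with $\nu=2$ agree only if $i=i'$ and $\pi_i=0$. Indeed, for $i<i'$ the first flip sets entry $i$ to one, while the second leaves it zero. With $m=i'-i$, the average numbers of matching pairs are therefore

$$
K_1(0)=2-r,\qquad K_1(m)=r^{|m|-1}\ \ (m\ne0),\qquad K_2(m)=r\,\delta_{m,0}.\tag{17}
$$

The functions $\hat K_\nu(\phi)$ are the series $\sum_mK_\nu(m)e^{im\phi}$. For a matching pair the label sums in Eq. (16) coincide, so the phase is

$$
e^{iQ(j-j')}=e^{2iQ(y-y')}e^{iQm}.
$$

It remains to take the fermion trace at fixed $m$. As for impenetrable two-component gases [13], this is done with a counting phase. Each flip is multiplied by $e^{i\theta}$ for every particle to its left. The flip then sends the Slater determinant of $e_{l_1},\dots,e_{l_n}$ to that of $e_y,e_{y+1},B_ye_{l_1},\dots,B_ye_{l_n}$. No sign arises, because two particles are added together.

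The overlap of two Slater determinants is the determinant of their one-body overlaps. The term of Eq. (15) for this initial state is therefore the principal minor of

$$
(1_2\oplus U_L^\dagger)B_{y'}^\dagger U_{L'}B_y
$$

on the first two indices and $l_1,\dots,l_n$. By multilinearity in the rows, the sum of these minors with weights $z^n\alpha^{2(L-n)}$ is the determinant (7). Each minor has modulus at most one and the weights add up to $\kappa^L$, which gives the stated bound. The coefficient of $e^{-im\theta}$ is the trace at fixed $m$. Multiplying it by $K_\nu(m)e^{iQm}$ and summing over $m$ gives Eq. (8).

For the $J$ mode and $N\ge3$, flips at opposite ends do not interfere, because $X_0$ conserves the end spins. The two ends contribute equally. At the left end, if $\pi_0=0$, the flip fills a hole at site 1, and the trace is $\alpha^2\kappa^{L-1}(U_L)_{11}$. If $\pi_0=1$, which carries the weight $\alpha$, the flip adds a new occupied site on the left. The same sum of minors then gives the determinant in Eq. (9). The first term of Eq. (9) is the dimer, whose lines at $x=\pm1$ have weights $q(1\mp\cos Q)$. This completes the derivation of the second result.

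At $p=0$ the determinants reduce to the two-wall problem of Ref. [4], here in a box, and Eq. (8) becomes a list of lines. With $k_a=\pi a/(L+1)$,

$$
\mu_2=(1-u^2)^2\sum_{L\ge2}u^{2L-1}\sum_{1\le a<b\le L}|f_{ab}|^2\,\delta(x-2\cos k_a-2\cos k_b),\tag{18}
$$

$$
|f_{ab}|^2=\frac{8\cos^2Q\,[1-(-1)^{a+b}\cos2(L+1)Q]\,(\cos k_a-\cos k_b)^2\sin^2k_a\sin^2k_b}{(L+1)^2\,[\cos2Q-\cos(k_a-k_b)]^2\,[\cos2Q-\cos(k_a+k_b)]^2}.
$$

The singularities are removable. To obtain this, note that a box of $L$ sites has the weight $(1-u)^2u\,[(1+2u)u^{2L-2}+u^{2L}]$ in Eq. (8). Its form factor is $f_{ab}=\sum_ye^{2iQy}v(y)$, where

$$
v(y)=\varphi_a(y)\varphi_b(y+1)-\varphi_b(y)\varphi_a(y+1),\qquad\varphi_a(y)=\sqrt{\tfrac2{L+1}}\sin k_ay .
$$

Since $v(y)-v(y-1)=2(\cos k_b-\cos k_a)\varphi_a(y)\varphi_b(y)$, a summation by parts leaves four geometric series, which give the expression above.

The pure chain follows from $u\to1$. Write $C_2=\sum_\ell e^{-iQ\ell}c(\ell,s)$. By the Lieb–Robinson bound [14], distant impurities do not affect $c(\ell,s)$, so its limit is the correlation function of the infinite folded chain. That limit is

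$$
c(\ell,s)=r\sum_{\nu=1}^2\sum_{d\in\mathbb Z}K_\nu(2d-\ell)\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,e^{i(2d-\ell)\theta}\,
\det\Big[1+\big(1_2\oplus(1-q^2)U^\dagger\big)\big(B_d^\dagger UB_0-1_2\oplus U\big)\Big].\tag{19}
$$

Here $r=1/(1+q)$ and $U_{ll'}=(-i)^{l-l'}J_{l-l'}(2s)$, with $J_n$ a Bessel function. The determinant is a Fredholm determinant on $\mathbb C^2\oplus\ell^2(\mathbb Z)$.

To prove Eq. (19), write

$$
\kappa^{-L}D_L^\nu=\det\big[1+\big(1_2\oplus\tfrac z\kappa U_L^\dagger\big)\mathcal E\big],\qquad\mathcal E=B_{y+d}^\dagger U_{L'}B_y-1_2\oplus U_L ,
$$

and expand the propagators in walks. Walks that stay on one side of the two flips cancel in $\mathcal E$. An entry with an index at distance $R_0$ from $y$ is therefore bounded by $2\sum_{n\ge R_0-c}(2|s|)^n/n!$, where $c$ depends only on $d$. This bound is summable over the entries and independent of $L$. Hence $\mathcal E$ converges in trace norm as $y,L-y\to\infty$. Since $U_L^\dagger$ converges strongly, the determinant converges too.

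As $u\to1$, the weights $(1-u)^2u(1+\alpha)\kappa^L$ on the pairs $(L,y)$ have total mass tending to $r$, and they concentrate on large $y$ and $L-y$. The sum over $d$ is dominated by $|K_\nu(2d-\ell)|$, which decays exponentially. This gives Eq. (19).

The thermal shift and width follow directly from Eq. (15). The commutator $[X_0,O_2]$ consists of the following moves, where $c$ is the central reversed spin:

| Move | Amplitude divided by $e^{iQc}$ |
|---|---|
| $\mathsf{aaaa}\to\mathsf{waaw}$ | $2\cos Q$ |
| $\mathsf{awaa}\to\mathsf{wwaw}$ | $-e^{-iQ}$ |
| $\mathsf{aawa}\to\mathsf{waww}$ | $-e^{iQ}$ |
| $\mathsf{aa}\to\mathsf{ww}$ | $-e^{-iQ}n_--e^{iQ}n_+$ |

Here $n_\pm=1$ if the next bond on that side exists and is a wall, which has probability $\gamma$, and $n_\pm=0$ otherwise. The measure $\mu_2$ thus has total weight $u\alpha^2$, mean $-2\gamma\cos Q$, and mean square $4\alpha^2\cos^2Q+2\alpha\gamma+2\gamma+2\gamma^2\cos2Q$. The moments converge as $\epsilon\to0$ by Eq. (11), so

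$$
\begin{aligned}
\omega_2&=2J-2\epsilon J\,up\cos Q+o(\epsilon J),\\
\sigma_2^2&=2\epsilon^2J^2u\,\big[\,2uq^2\cos^2Q+p\,(1+uq-up)\big]+o(\epsilon^2J^2).
\end{aligned}\tag{20}
$$

Thermal walls therefore produce a dispersion of first order in $\epsilon$. For $u=1$ the variance is $4t^2q(q\cos^2Q+p)$. On heating, the continuum narrows at the zone center, in line with Ref. [8], and broadens at the zone boundary $Q=\pi/2$.

Equations (4) and (5) change the interpretation of the measured dispersion. Setting $u=1$ in Eq. (5) reproduces Eq. (2), so the IS frequency corresponds to $\Omega$. The center of mass has the coefficient $4u^2$ in place of $5$, and it lies higher at the zone boundary by $3u(1-u)\epsilon^2J$. Dilution alone does not broaden the zone-boundary line at order $\epsilon J$, because the right side of Eq. (14) vanishes there for every $N$.

For $u=0.83$, $J=1.55$ THz and $\epsilon=0.18$, the $\cos^2Q$ term has amplitude $0.14$ THz, against $0.25$ THz from Eq. (2) at the same order. The difference is below the $0.25$ THz resolution of Ref. [3]. The field shift is at most $|h|$ at this order, so Eq. (4) does not account for the shift of $0.13J$ quoted there for $h=0.05J$. These figures are only indicative. At $\epsilon=0.18$ the two continua already overlap slightly, and I have not refitted the data.

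In summary, Eqs. (4)–(6) give the dispersion of both modes of the dilute chain in a staggered field, summed over all segment lengths, and show how the IS relation must be modified. Equations (8), (9) and (19) give the line shapes in the Ising limit at every temperature. The dispersion laws are asymptotic in $\epsilon$ at fixed $u<1$. The determinant formulas require $h=0$, since the field makes the walls interact, and the quasi-elastic response has not been treated.
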